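\documentclass[preprint,floats]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{A Surface Bound on Free Energy Difference Fluctuations in Short-Range Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether the Edwards-Anderson spin glass has incongruent Gibbs states is closely tied to the size of the free energy difference between two such states within a finite volume. Newman and Stein have stated upper and lower bounds of volume order on the variance of this difference. We prove that for two states drawn from translation-covariant metastates the variance is at most a constant times the {\it surface\/} area. This holds in every dimension and at every temperature including zero, with no assumption on overlaps, for Gaussian couplings and a broad class of other symmetric distributions. The proof also shows that all such metastates have the same barycenter. For incongruent pure state pairs drawn independently from metastates at positive temperature the variance nevertheless diverges. For two completely arbitrary Gibbs states at positive temperature, resampling Gaussian couplings in a cube of side $L$ gives a variance of order at most $L^{d-1/(d+1)}$. In these settings a lower bound of volume order can therefore hold only vacuously, and we point out a gap in its derivation.
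\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

It is still not known how many pure states make up the low-temperature phase of the Edwards-Anderson (EA) spin glass~\cite{EA75}. One approach to this question is to suppose that there are two incongruent states, and to ask how much their free energies differ within a cube $\Lambda_L\subset\Z^d$.

Two scales have been proposed. Huse and Fisher argued that incongruent states would differ by an amount of order $L^{d/2}$~\cite{HF87}. They also proposed that the free energy difference caused by a change of boundary condition is of order at most $L^{(d-1)/2}$~\cite{FH86}. The second proposal has been proved for finite systems with gauge-related boundary conditions, such as periodic and antiperiodic (see the account in~\cite{ANSW14} and Sect.~5.7 of~\cite{CG13}). Free and fixed boundary conditions have been compared in the high-temperature Dobrushin regime~\cite{CWZ26}. Neither argument applies to two infinite-volume states at low temperature.

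For infinite-volume states, Arguin, Newman, Stein and Wehr~\cite{ANSW14}, following Aizenman and Wehr~\cite{AW90}, proved that the variance of the difference is at least of order $L^d$ when the states come from two metastates whose averaged edge correlations differ. They deduced that no two such metastates exist in $d=2$, and noted that the lack of a surface upper bound for the same quantity kept them from higher dimensions. Newman and Stein~\cite{NS24} then introduced restricted metastates, and stated upper and lower bounds of order $L^d$ for all incongruent pure states and, under an assumption on overlaps, for mixed states and ground states. Zero temperature is treated further in~\cite{ANSW16,NS25}.

Our main result lowers the upper bound from the volume to the surface. Let $\Gamma$ and $\Gamma'$ be drawn from any two metastates, with any joint distribution, and let $F_\Lambda(\Gamma,\Gamma')$ be the free energy difference studied in~\cite{ANSW14,NS24}. For standard Gaussian couplings we show that
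\begin{equation}
\label{eq:intro}
\Var\, F_\Lambda(\Gamma,\Gamma')\le 16\,\vert\partial\Lambda\vert
\end{equation}
for every finite $\Lambda$, every dimension and every temperature. This is the Fisher-Huse surface bound in the thermodynamic setting. If incongruent states exist, (\ref{eq:intro}) is incompatible with a lower bound of volume order for them, so we also examine how that lower bound was derived.

Our starting point is that Gaussian disorder conditioned on a spin configuration is strongly log-concave, and that gauge symmetry removes the conditioning. This observation is not new. It is used by Aronow, Lopatto, Marinari and Parisi~\cite{ALMP26}, who cite earlier uses and prove concavity of the mean free energy in the bond variances; related arguments appear in~\cite{BM26,LR26}. What we add is its combination with a transport inequality and with an interpolation confined to the boundary of $\Lambda$.

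The sections run as follows. Sections~\ref{sec:model} and~\ref{sec:meta} define the model, metastates and the free energy difference. Section~\ref{sec:gauge} gives the finite-volume consequences of log-concavity. In Sect.~\ref{sec:unique} we show that all metastates share one barycenter. Section~\ref{sec:surface} contains the surface bound and a complementary lower bound, and Sect.~\ref{sec:zero} extends the surface bound to zero temperature. Section~\ref{sec:arbitrary} gives a weaker bound, still below volume order, for arbitrary Gibbs states. We compare with~\cite{NS24} in Sect.~\ref{sec:restricted}, and describe what remains open in Sect.~\ref{sec:discussion}.

\section{The model and its coupling distributions}
\label{sec:model}

For a nearest-neighbor edge $e=(x,y)$ of $\Z^d$, $d\ge2$, write $\sigma_e=\sigma_x\sigma_y$. For finite $\Lambda\subset\Z^d$, let $E(\Lambda)$ be the set of edges with both ends in $\Lambda$, and $\partial\Lambda$ the set with exactly one. The cube $\Lambda_L=[-L,L]^d$ has $\vert\partial\Lambda_L\vert=2d(2L+1)^{d-1}$. The EA Hamiltonian in $\Lambda$ is
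\begin{equation}
H_\Lambda(\sigma)=-\sum_{e\in E(\Lambda)}J_e\sigma_e\, ,
\end{equation}
where the $J_e$ are independent with common law $\nu$. We denote by $G_{\Lambda,\beta}$ the Gibbs measure of $H_\Lambda$ (free boundary conditions), and set
\begin{equation}
f_\Lambda(J)=\beta^{-1}\log\Bigl(2^{-\vert\Lambda\vert}\sum_\sigma e^{-\beta H_\Lambda(\sigma)}\Bigr)\, .
\end{equation}
For an edge set $S$, the array $J_S$ equals $J$ on $S$ and zero elsewhere.

Given $v_1,\ldots,v_n>0$, call a probability density $p$ on $\R^n$ {\it $v$-log-concave\/} if $p(y)\exp(\sum_i y_i^2/2v_i)$ is log-concave. It may vanish outside a convex set.

\medskip

{\bf Definition 2.1.} The law $\nu$ is {\it admissible\/} if it has a density of the form $\int p_u\,\pi(du)$, where $\pi$ is a probability measure, each $p_u$ is an even, $v(u)$-log-concave density on $\R$, and $\bar v=\int v\,d\pi<\infty$.

\medskip

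We assume throughout that $\nu$ is admissible. The standard Gaussian is admissible with $\bar v=1$. So is every continuous Gaussian scale mixture of finite variance, such as the Laplace law or a Student law with more than two degrees of freedom. So is every even density $p$ for which $p(x)e^{cx^2}$ is nonincreasing on $(0,\infty)$ for some $c>0$, because such a density is a mixture of truncated Gaussians.

We regard each $J_e$ as drawn from $p_{u_e}$, with independent labels $u_e\sim\pi$, and write $v_e=v(u_e)$. When $J$ comes together with other random objects, the labels are adjoined by sampling each $u_e$ from its conditional law given $J_e$, independently of everything else. For Gaussian couplings the labels, and all conditioning on $u$, can be ignored.

Call a random variable $Z$ {\it $V$-subgaussian\/} if $\E\,e^{\lambda(Z-\E Z)}\le e^{\lambda^2V/2}$ for all real $\lambda$. This implies $\Var\,Z\le V$. We use two standard facts about a vector $Y$ whose law $P$ has a $v$-log-concave density.

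\smallskip

(A) For every $a\in\R^n$, the variable $a\cdot Y$ is $(\sum_iv_ia_i^2)$-subgaussian~\cite{BL76}.

(B) For every law $Q$ on $\R^n$, there is a coupling of $Y$ with $Y'\sim Q$ such that $\E\sum_i(Y_i-Y_i')^2/v_i\le2\,\KL(Q\Vert P)$, where $\KL$ denotes relative entropy~\cite{Transport}.

\smallskip

\noindent Both also follow from their Gaussian cases by Caffarelli's contraction theorem~\cite{Caffarelli}.

\section{Metastates and free energy differences}
\label{sec:meta}

Let $0<\beta<\infty$ and let $\Gamma$ be a Gibbs state for $J$. For a finitely supported array $\delta$, put $\delta\cdot\sigma=\sum_e\delta_e\sigma_e$ and
\begin{equation}
\label{eq:Phi}
\Phi_\Gamma(\delta)=\beta^{-1}\log\langle e^{\beta\delta\cdot\sigma}\rangle_\Gamma\, ,\qquad
\langle\,\cdots\rangle_{\cL_\delta\Gamma}=\frac{\langle\,\cdots\, e^{\beta\delta\cdot\sigma}\rangle_\Gamma}{\langle e^{\beta\delta\cdot\sigma}\rangle_\Gamma}\, .
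\end{equation}
Then $\cL_\delta\Gamma$ is a Gibbs state for $J+\delta$, and
\begin{equation}
\label{eq:cocycle}
\Phi_\Gamma(\delta+\delta')=\Phi_\Gamma(\delta)+\Phi_{\cL_\delta\Gamma}(\delta')\, ,\qquad
\partial_e\Phi_\Gamma(\delta)=\langle\sigma_e\rangle_{\cL_\delta\Gamma}\, .
\end{equation}
We write $\Gamma^S=\cL_{-J_S}\Gamma$ for the state with the couplings in $S$ switched off. The free energy difference of~\cite{ANSW14,NS24} is
\begin{equation}
\label{eq:F}
F_\Lambda(\Gamma,\Gamma')=\frac1\beta\log\frac{\langle e^{\beta H_\Lambda}\rangle_\Gamma}{\langle e^{\beta H_\Lambda}\rangle_{\Gamma'}}
=\Phi_\Gamma(-J_{E(\Lambda)})-\Phi_{\Gamma'}(-J_{E(\Lambda)})\, .
\end{equation}

\medskip

{\bf Definition 3.1.} A {\it metastate\/} is a probability kernel $\kappa_J(d\Gamma)$ such that, when the couplings are i.i.d.\ with law $\nu$ and $\Gamma\sim\kappa_J$:

1. $\Gamma$ is almost surely a Gibbs state for $J$;

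2. for each finite edge set $S$, the pair $(J_{S^c},\Gamma^S)$ is independent of $J_S$;

3. the law of $(J,\Gamma)$ is translation-invariant.

\medskip

Property~2 follows from the usual coupling covariance $\kappa_{J+\delta}=\kappa_J\circ\cL_\delta^{-1}$, which makes the conditional law of $\Gamma^S$ equal to $\kappa_{J-J_S}$. The definition therefore includes the metastates of~\cite{ANSW14}, and in particular all periodic boundary condition metastates~\cite{AW90,NS96}. The {\it barycenter\/} of $\kappa$ is $\rho_J=\int\Gamma\,\kappa_J(d\Gamma)$.

A {\it pure state pair\/} is the equal mixture of a pure state and its global spin flip. Two states are {\it incongruent\/} if, for some $\epsilon>0$, their values of $\langle\sigma_e\rangle$ differ by more than $\epsilon$ on a positive density of edges. In the chaotic pairs picture the metastate is spread over incongruent pure state pairs. Under replica symmetry breaking (RSB) it is spread over nontrivial mixtures of such pairs~\cite{NS96,Read14}.

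\section{Gauge symmetry and log-concavity}
\label{sec:gauge}

In this section $\Lambda$ is finite, $\beta<\infty$, and the labels $u$ are fixed. Let $P^u_{\Lambda,\beta}$ be the joint law of $J_{E(\Lambda)}$ and $\sigma\sim G_{\Lambda,\beta}$. Set $K_e=J_e\sigma_e$. The first lemma is the observation credited in the Introduction.

\medskip

{\bf Lemma 4.1.} Under $P^u_{\Lambda,\beta}$ the configuration $\sigma$ is uniform and independent of $K$, and $K$ has a $v$-log-concave density.

\medskip

{\bf Proof.} For fixed $\sigma$, the map $J\mapsto K$ preserves Lebesgue measure. It also preserves each $p_{u_e}$, which is even, and $f_\Lambda$, which is gauge-invariant. The joint density of $(\sigma,K)$ is therefore
\begin{equation}
2^{-\vert\Lambda\vert}\exp\Bigl(\beta\sum_ek_e-\beta f_\Lambda(k)\Bigr)\prod_ep_{u_e}(k_e)\, .
\end{equation}
This does not depend on $\sigma$, and it is $v$-log-concave in $k$ because $f_\Lambda$ is convex.~$\diamond$

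\medskip

{\bf Lemma 4.2.} (a) Let $t_e\in(0,1]$, and draw $\sigma$ from the free Gibbs measure with couplings $tJ=(t_eJ_e)$. Then $\sum_ea_eJ_e\sigma_e$ is $(\sum_ev_ea_e^2)$-subgaussian for every $a$.

(b) For $S\subset E(\Lambda)$, the variable $f_\Lambda(J)-f_\Lambda(J-J_S)$ is $(\sum_{e\in S}v_e)$-subgaussian.

\medskip

{\bf Proof.} The density of $t_eJ_e$ is even and $t_e^2v_e$-log-concave. Lemma~4.1 for these couplings, together with fact~(A) for the coefficients $a_e/t_e$, gives~(a).

For (b), let $\langle\cdots\rangle_s$ be the Gibbs average when the couplings in $S$ are multiplied by $s$. Put $X=\sum_{e\in S}J_e\sigma_e$ and $m_s=\E\langle X\rangle_s$. The variable in~(b) equals $\int_0^1\langle X\rangle_s\,ds$. By Jensen's inequality and~(a),
\begin{equation}
\label{eq:jensen}
\E\exp\Bigl(\lambda\int_0^1\langle X-m_s\rangle_s\,ds\Bigr)\le\int_0^1\E\bigl\langle e^{\lambda(X-m_s)}\bigr\rangle_s\,ds\le\exp\Bigl(\frac{\lambda^2}2\sum_{e\in S}v_e\Bigr)\, .\quad\diamond
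\end{equation}

{\it Remark.\/} The variable in (b) depends on every coupling in $\Lambda$, yet the bound counts only the edges of $S$. This is the source of the surface bound.

\section{Uniqueness of the metastate barycenter}
\label{sec:unique}

In this section $0<\beta\le\infty$.

\medskip

{\bf Definition 5.1.} A {\it covariant state\/} is a translation-invariant law $Q$ of $(J,\sigma)$ under which the couplings are i.i.d.\ with law $\nu$, and the conditional law $\rho_J$ of $\sigma$ is almost surely a Gibbs state for $J$. For $\beta=\infty$ the last condition means that no flip of finitely many spins lowers the energy of $\sigma$.

\medskip

The barycenter of a metastate defines a covariant state, but coupling covariance is not required here. Let $Q^u_\Lambda$ be the law of $(J_{E(\Lambda)},\sigma_\Lambda)$ given all the labels. Put $b_n=\beta$ if $\beta<\infty$, and $b_n=\sqrt n$ if $\beta=\infty$.

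\medskip

{\bf Lemma 5.2.} For any covariant state, $h_n(u)=\KL(Q^u_{\Lambda_n}\Vert P^u_{\Lambda_n,b_n})$ satisfies $\E\,h_n=o(\vert\Lambda_n\vert)$.

\medskip

{\bf Proof.} Write $\Lambda=\Lambda_n$, $b=b_n$, $G=G_{\Lambda,b}$ and $A=\sum_{e\in\partial\Lambda}\vert J_e\vert$. The two laws have the same coupling marginal. The chain rule and convexity of relative entropy then give $\E\,h_n\le\E\,\KL(\rho_J\vert_\Lambda\Vert G)$.

If $\beta<\infty$, the DLR equations give $\rho_J(\sigma_\Lambda=\eta)\le e^{2\beta A}G(\eta)$. Hence $\E\,h_n\le2\beta\,\E A=O(n^{d-1})$.

If $\beta=\infty$, a ground state satisfies $H_\Lambda(\sigma)\le\min H_\Lambda+2A$. Therefore
\begin{equation}
\KL(\rho_J\vert_\Lambda\Vert G)\le\langle-\log G(\sigma_\Lambda)\rangle_{\rho_J}\le2bA-\log\max_\eta G(\eta)\le2bA+{\cal S}(G)\, ,
\end{equation}
where ${\cal S}$ is Shannon entropy. One spin and the edge variables determine $\sigma_\Lambda$, so ${\cal S}(G)$ is at most $\log2$ plus the sum of the entropies of the $\sigma_e$.

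Under $G$ we have $\langle\sigma_e\rangle=\tanh\bigl(b(J_e-c_e)\bigr)$, with $c_e$ independent of $J_e$. Let $s(x)$ be the entropy of a sign with mean $\tanh x$. This function is bounded and vanishes at infinity, and $\nu$ has no atoms. Hence $\epsilon(b)=\sup_c\E\,s\bigl(b(J_e-c)\bigr)\to0$ as $b\to\infty$. It follows that
\[
\E\,h_n\le2\sqrt n\,\E A+\log2+\epsilon(\sqrt n)\,\vert E(\Lambda)\vert=o(n^d)\, .\quad\diamond
\]

\medskip

Vanishing relative entropy density does not usually force two measures to agree, as the two phases of a ferromagnet show. Strong log-concavity makes it do so. Convexity plays a comparable role in the Funaki-Spohn uniqueness theorem for gradient fields~\cite{FS97}.

\medskip

{\bf Theorem 5.3.} For every $d$ and every $\beta\in(0,\infty]$ there is exactly one covariant state $Q$. Moreover, for each finite edge set $S$ there are cubes $B_k$ with $S\subset E(B_k)$, and finite $\beta_k$, such that for a.e.~$u$ the law of $K_S$ under $P^u_{B_k,\beta_k}$ converges weakly to its law under $Q$ given $u$.

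\medskip

{\bf Proof.} The laws of $(J,\sigma)$ on tori are tight. The DLR equations and the ground state inequalities are local and are preserved under weak limits. Every limit point is thus a covariant state, which proves existence.

Let $Q$ be any covariant state. Take independent standard Gaussians $g_x$, and define a real field $Y$ on sites and edges by
\[
Y_x=\sigma_x\vert g_x\vert\, ,\qquad Y_e=K_e\, .
\]
This field determines $(J,\sigma)$. Set $v_x=1$ for sites, and $I_n=\Lambda_n\cup E(\Lambda_n)$. By Lemma~4.1, under $P^u_{\Lambda_n,b_n}$ the $Y_x$ are independent standard Gaussians, independent of $K$. So $Y_{I_n}$ has a $v$-log-concave density. The law of $Y_{I_n}$ under $Q$ given $u$ has relative entropy $h_n(u)$ with respect to it. By fact~(B) and the Cauchy-Schwarz inequality, for each $u$ the two laws have a coupling with
\begin{equation}
\label{eq:transport}
\sum_{i\in I_n}\E\vert Y_i-Y_i'\vert\le\Bigl(2h_n(u)\sum_{i\in I_n}v_i\Bigr)^{1/2}\, .
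\end{equation}

Fix a finite set $I$ of sites and edges, and let $T_n=\{x:I+x\subset I_n\}$. For $x\in T_n$, let $W_{n,x}(u)$ be the Wasserstein distance, with $\ell^1$ cost, between the two laws of $Y_{I+x}$. Each element of $I_n$ lies in at most $\vert I\vert$ translates of $I$. Averaging (\ref{eq:transport}) over $u$ and using Lemma~5.2, we get
\begin{equation}
\sum_{x\in T_n}\E\,W_{n,x}\le\vert I\vert\,\Bigl(2(1+d\bar v)\vert\Lambda_n\vert\,\E\,h_n\Bigr)^{1/2}=o(\vert\Lambda_n\vert)\, .
\end{equation}

Let $Q'$ be a second covariant state, with corresponding distances $W'_{n,x}$. Since $\vert T_n\vert/\vert\Lambda_n\vert\to1$, there are points $x_n\in T_n$ with $\E(W_{n,x_n}+W'_{n,x_n})\to0$. Now translate by $-x_n$. By translation invariance, the law of $Y_I$ under $P^u_{\Lambda_n-x_n,b_n}$ approaches, in mean Wasserstein distance, both its law under $Q$ given $u$ and its law under $Q'$ given $u$. These two laws are therefore equal for a.e.~$u$. As $I$ was arbitrary, $Q=Q'$.

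For the last assertion, take $I=S$ and pass to a subsequence along which the distance tends to zero almost surely.~$\diamond$

\medskip

{\bf Corollary 5.4.} (a) All metastates at a given temperature have the same barycenter $\rho_J$.

(b) With periodic boundary conditions, the law of $(J,\sigma)$ converges along the full sequence of volumes.

(c) Let $\beta<\infty$, and let $\alpha$ be a random pure state for $J$ such that the law of $(J,\alpha)$ is translation-invariant. Then the law of $\alpha$ given $J$ is the pure state decomposition of $\rho_J$.

\medskip

{\bf Proof.} Parts (a) and (b) are immediate from uniqueness. In (c), the average of $\alpha$ given $J$ defines a covariant state, so it equals $\rho_J$. A Gibbs state has only one decomposition into pure states (Theorem~7.26 of~\cite{Georgii11}).~$\diamond$

\medskip

{\it Remark.\/} For edge correlations in $d=2$, part (a) is Corollary~4.3 of~\cite{ANSW14}. Part (a) shows that, for admissible $\nu$, the hypothesis of the volume lower bound in that paper (Assumption~4.1) fails in every dimension.

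\section{Free energy difference fluctuations between states drawn from metastates}
\label{sec:surface}

Throughout this section $\beta<\infty$.

\subsection{The surface bound}

We first carry Lemma~4.2(a) over to infinite volume.

\medskip

{\bf Lemma 6.1.} Let $\Gamma$ be drawn from a metastate $\kappa$. Let $S$ be a finite edge set, with $t_e\in(0,1]$ on $S$ and $t_e=1$ elsewhere. Draw $\sigma$ from $\cL_{tJ-J}\Gamma$. Then the law of $(u,J,\sigma)$ does not depend on $\kappa$. Given $u$, the variable $\sum_{e\in S}a_eJ_e\sigma_e$ is $(\sum_{e\in S}v_ea_e^2)$-subgaussian for every $a$.

\medskip

{\bf Proof.} Given $u$, the law of $(tJ)_S$ has density
\begin{equation}
w(k)=\prod_{e\in S}\frac{p_{u_e}(k_e/t_e)}{t_e\,p_{u_e}(k_e)}
\end{equation}
with respect to that of $J_S$, where $0/0=0$. An even log-concave density is nonincreasing in $\vert k_e\vert$ and continuous inside its support. Thus $w$ is bounded, depends only on the $\vert k_e\vert$, and is continuous except where some $\vert k_e\vert$ takes one of finitely many values.

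We have $\Gamma=\cL_{J_S}\Gamma^S$ and $\cL_{tJ-J}\Gamma=\cL_{(tJ)_S}\Gamma^S$. Given $u$, the couplings $J_S$ are independent of $(J_{S^c},\Gamma^S)$. Hence, given $u$, the law of $(tJ,\cL_{tJ-J}\Gamma)$ is the law of $(J,\Gamma)$ weighted by $w(J_S)$. The law of $(tJ,\sigma)$ is therefore $Q$ given $u$, weighted by $w(J_S)=w(K_S)$. By Theorem~5.3 it does not depend on $\kappa$.

The same weight, applied to $P^u_{B_k,\beta_k}$, produces the finite system of Lemma~4.2(a). The discontinuity set of $w$ is null under $Q$ given $u$, because $\vert K_e\vert=\vert J_e\vert$ has a density. By Theorem~5.3, the law of $(J_e\sigma_e)_{e\in S}$ in these finite systems converges weakly to its law in the present lemma.

In all of these systems the variables $\vert J_e\sigma_e\vert=\vert J_e\vert$, $e\in S$, have the same joint law given $u$, and that law has Gaussian tails. Means and exponential moments therefore converge, and the bound of Lemma~4.2(a) passes to the limit.~$\diamond$

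\medskip

Next we express $F_\Lambda$ through boundary terms alone. Write $E=E(\Lambda)$. For $0\le r\le1$ define
\begin{equation}
\label{eq:C}
C_\Gamma(r)=\Phi_\Gamma\bigl((r-1)J_E\bigr)-\Phi_\Gamma\bigl((r-1)J_E-J_{\partial\Lambda}\bigr)\, .
\end{equation}
This is the free energy cost of cutting $\partial\Lambda$ when the couplings inside $\Lambda$ are multiplied by $r$. It is continuous in $r$ and bounded in absolute value by $\sum_{e\in\partial\Lambda}\vert J_e\vert$.

\medskip

{\bf Lemma 6.2.} For any two Gibbs states for $J$,
\begin{equation}
\label{eq:four}
F_\Lambda(\Gamma,\Gamma')=C_\Gamma(0)-C_\Gamma(1)-C_{\Gamma'}(0)+C_{\Gamma'}(1)\, .
\end{equation}

{\bf Proof.} By the DLR equations, the marginal of $\Gamma^{\partial\Lambda}$ on $\Lambda$ is $G_{\Lambda,\beta}$. So by~(\ref{eq:cocycle}),
\[
\Phi_\Gamma(-J_E-J_{\partial\Lambda})-\Phi_\Gamma(-J_{\partial\Lambda})=\Phi_{\Gamma^{\partial\Lambda}}(-J_E)=-f_\Lambda(J)\, .
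\]
Together with (\ref{eq:C}) this gives $\Phi_\Gamma(-J_E)=C_\Gamma(0)-C_\Gamma(1)-f_\Lambda(J)$. The last term is the same for $\Gamma'$ and cancels in~(\ref{eq:F}).~$\diamond$

\medskip

We can now prove the main result.

\medskip

{\bf Theorem 6.3.} Let $\kappa$ and $\kappa'$ be metastates, possibly equal. Let $(J,\Gamma,\Gamma')$ have any joint law under which, given $J$, the states $\Gamma$ and $\Gamma'$ have laws $\kappa_J$ and $\kappa'_J$. Then for every finite $\Lambda\subset\Z^d$,
\begin{equation}
\label{eq:main}
\E\bigl[F_\Lambda(\Gamma,\Gamma')\,\big\vert\,J\bigr]=0\, ,\qquad\Var\,F_\Lambda(\Gamma,\Gamma')\le16\,\bar v\,\vert\partial\Lambda\vert\, .
\end{equation}
For standard Gaussian couplings and all $x>0$,
\begin{equation}
\label{eq:tail}
\mathbb{P}\Bigl(\vert F_\Lambda(\Gamma,\Gamma')\vert\ge x\sqrt{\vert\partial\Lambda\vert}\Bigr)\le2e^{-x^2/32}\, .
\end{equation}

{\bf Proof.} Let $V=\sum_{e\in\partial\Lambda}v_e$, and let $\Gamma_{r,s}=\cL_{(r-1)J_E+(s-1)J_{\partial\Lambda}}\Gamma$. By~(\ref{eq:cocycle}),
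\begin{equation}
\label{eq:integral}
C_\Gamma(r)=\int_0^1\Bigl\langle\sum_{e\in\partial\Lambda}J_e\sigma_e\Bigr\rangle_{\Gamma_{r,s}}ds\, .
\end{equation}
For $r,s>0$ apply Lemma~6.1 with $S=E\cup\partial\Lambda$. Take $t_e=r$ and $a_e=0$ on $E$, and $t_e=s$ and $a_e=1$ on $\partial\Lambda$.

The first assertion of the lemma shows that $\E[C_\Gamma(r)\vert u,J]$ does not depend on the metastate. The second, with Jensen's inequality as in~(\ref{eq:jensen}), shows that $C_\Gamma(r)$ is $V$-subgaussian given $u$. Both statements extend to $r=0$ by dominated convergence.

By (\ref{eq:four}) it follows that $\E[F_\Lambda\vert u,J]=0$. It also follows that the four terms of (\ref{eq:four}) can be centered at their conditional means given $u$ without changing their sum. H\"older's inequality, which needs no information about the joint law, then gives
\begin{equation}
\label{eq:mgf}
\E\bigl[e^{\lambda F_\Lambda}\,\big\vert\,u\bigr]\le e^{(4\lambda)^2V/2}=e^{8\lambda^2V}\, .
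\end{equation}
Hence $\E[F_\Lambda^2\vert u]\le16V$, and averaging over $u$ proves~(\ref{eq:main}). For standard Gaussian couplings $V=\vert\partial\Lambda\vert$, and (\ref{eq:tail}) follows from (\ref{eq:mgf}) by Markov's inequality.~$\diamond$

\medskip

The theorem covers the mixed states of RSB, whatever their overlaps. For pure states it has the following consequence.

\medskip

{\bf Corollary 6.4.} Let $\alpha$ and $\alpha'$ be random pure states for $J$ such that $(J,\alpha)$ and $(J,\alpha')$ have translation-invariant laws. Then $\E[F_\Lambda(\alpha,\alpha')\vert J]=0$. If some metastate is supported on pure state pairs, as in the chaotic pairs picture, then all conclusions of Theorem~6.3 hold for $F_\Lambda(\alpha,\alpha')$.

\medskip

{\bf Proof.} By Corollary~5.4(c), $\alpha$ and $\alpha'$ have the same law given $J$, which proves the first claim. Suppose that $\kappa$ is supported on pure state pairs. Drawing a pair from $\kappa_J$ and choosing one member by a fair coin is a translation-invariant way to draw a pure state. By Corollary~5.4(c) again, the pairs containing $\alpha$ and $\alpha'$ each have law $\kappa_J$. Replacing a pure state by its pair does not change $F_\Lambda$, so Theorem~6.3 applies.~$\diamond$

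\subsection{A lower bound}

Incongruence still forces the free energy difference to fluctuate.

\medskip

{\bf Theorem 6.5.} In Theorem~6.3, suppose that $\Gamma$ and $\Gamma'$ are independent given $J$, and are incongruent with positive probability. Then $\liminf_L\Var\,F_{\Lambda_L}>0$. If both metastates are supported on pure state pairs, then $\Var\,F_{\Lambda_L}\to\infty$.

\medskip

{\bf Proof.} For a finite edge set $S$, put $F^S=\Phi_\Gamma(-J_S)-\Phi_{\Gamma'}(-J_S)$. Let $\cF_S$ be the $\sigma$-field generated by $(J_{S^c},\Gamma^S,\Gamma'^S)$. By Definition~3.1 and conditional independence, $J_S$ is independent of $\cF_S$. These $\sigma$-fields decrease with $S$, so the orthogonal projections $\Pi_S=1-\E[\,\cdot\,\vert\cF_S]$ on $L^2$ increase with $S$.

Set $D_S=\Pi_SF^S$. For $S\subset T$, the difference $F^T-F^S$ is $\cF_S$-measurable by~(\ref{eq:cocycle}). Therefore
\begin{equation}
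\label{eq:proj}
D_S=\Pi_SD_T\, ,\qquad\Vert D_S\Vert^2\le\Vert D_T\Vert^2\le\Var\,F^T\, .
\end{equation}
Choose an edge $e$ for which $\langle\sigma_e\rangle_\Gamma\ne\langle\sigma_e\rangle_{\Gamma'}$ with positive probability. Given $\cF_{\{e\}}$, the variable $F^{\{e\}}$ is a smooth function of $J_e$ with derivative $\langle\sigma_e\rangle_{\Gamma'}-\langle\sigma_e\rangle_\Gamma$. The support of $\nu$ is an interval, so $D_{\{e\}}\ne0$. With (\ref{eq:proj}) this proves the first claim.

For the second claim, suppose that $\liminf_L\Var\,F_{\Lambda_L}<\infty$. By (\ref{eq:proj}), the sequence $D_{E(\Lambda_L)}$ is bounded and has orthogonal increments. It therefore converges in $L^2$ to some $D$, and $\Pi_SD=D_S$ for every finite $S$. Translation invariance gives
\begin{equation}
\label{eq:contra}
\Vert\Pi_{\{e+x\}}D\Vert=\Vert D_{\{e\}}\Vert>0\qquad\hbox{for all }x\in\Z^d\, .
\end{equation}
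We show that, on the contrary, $\Pi_{\{e'\}}\varphi\to0$ as $e'\to\infty$ for every $\varphi\in L^2$.

Odd correlations vanish in a pure state pair. By density it is thus enough to treat a bounded Lipschitz function $\varphi$ of finitely many couplings and finitely many even correlations $\langle\sigma_A\rangle$ of the two states. With $\theta=\tanh\beta J_{e'}$,
\begin{equation}
\bigl\vert\langle\sigma_A\rangle_{\Gamma^{\{e'\}}}-\langle\sigma_A\rangle_\Gamma\bigr\vert\le\frac{\vert\langle\sigma_A\sigma_{e'}\rangle_\Gamma-\langle\sigma_A\rangle_\Gamma\langle\sigma_{e'}\rangle_\Gamma\vert}{1-\vert\theta\vert}\, .
\end{equation}
The numerator tends to zero because pure states cluster~\cite{Georgii11}, and the law of the denominator does not depend on $e'$. So the left side tends to zero in probability, and likewise for $\Gamma'$. Hence $\varphi(J,\Gamma,\Gamma')-\varphi(J,\Gamma^{\{e'\}},\Gamma'^{\{e'\}})\to0$ in $L^2$. The second term is $\cF_{\{e'\}}$-measurable for distant $e'$, so $\Pi_{\{e'\}}\varphi\to0$. This contradicts~(\ref{eq:contra}).~$\diamond$

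\section{The surface bound at zero temperature}
\label{sec:zero}

To follow a ground state under a change of couplings one needs its excitation energies. We use the following form of the excitation metastate of~\cite{NS01,ADNS10}.

A {\it zero-temperature state\/} $\Gamma$ for $J$ is a family of functions $\Delta_\Lambda$ on $\{-1,1\}^\Lambda$, one for each finite $\Lambda$, with three properties.

(i) $\min\Delta_\Lambda=0$.

(ii) For $\Lambda\subset\Lambda'$, $\Delta_\Lambda(\eta)$ is the minimum of $\Delta_{\Lambda'}$ over the extensions of $\eta$.

(iii) If $\Lambda'$ contains $\Lambda$ and its neighbors, then $\Delta_{\Lambda'}(\eta)+\sum_{e\in E(\Lambda)\cup\partial\Lambda}J_e\eta_e$ does not depend on $\eta_\Lambda$.

For $\delta$ supported in $E(\Lambda)$, set
\begin{equation}
\label{eq:Phi0}
\Phi_\Gamma(\delta)=\max_\eta\bigl[\delta\cdot\eta-\Delta_\Lambda(\eta)\bigr]\, ,
\end{equation}
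and let $\cL_\delta\Gamma$ be given by $\Delta_\Lambda(\eta)-\delta\cdot\eta+\Phi_\Gamma(\delta)$. These are the $\beta\to\infty$ limits of (\ref{eq:Phi}) when $\Gamma(\sigma_\Lambda=\eta)\propto e^{-\beta\Delta_\Lambda(\eta)}$. We define $F_\Lambda$ by the last expression in~(\ref{eq:F}), and metastates by Definition~3.1 with these states in place of Gibbs states.

On a torus, $\Delta_\Lambda(\eta)$ is the least energy above the ground state of a configuration equal to $\eta$ on $\Lambda$. It is at most $2\sum_{E(\Lambda)\cup\partial\Lambda}\vert J_e\vert$, so subsequential limits in law exist, and they are metastates.

\medskip

{\bf Theorem 7.1.} Theorem~6.3 holds at zero temperature, with the same constants.

\medskip

{\bf Proof.} By (i), (ii) and compactness there is a configuration $\sigma$ with $\Delta_\Lambda(\sigma_\Lambda)=0$ for all $\Lambda$. By (iii) it is a ground state. For $e\in E(\Lambda)$, the minima of $\Delta_\Lambda$ over $\eta_e=1$ and over $\eta_e=-1$ differ by $c-2J_e$, where $c$ is determined by $\Gamma^{\{e\}}$. Since $J_e$ is continuous and independent of $c$, this difference is almost surely nonzero. So $\sigma$ is unique up to a global flip.

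Let $\langle\cdots\rangle_\Gamma$ be the average over $\pm\sigma$. Averaging over the metastate gives a covariant state, and Theorem~5.3 includes $\beta=\infty$. The proof of Lemma~6.1 therefore applies unchanged.

The first identity in (\ref{eq:cocycle}) follows from~(\ref{eq:Phi0}). In the state $\Gamma^{\partial\Lambda}$, properties (i)--(iii) give $\Delta_\Lambda=H_\Lambda-\min H_\Lambda$. So Lemma~6.2 holds with $f_\Lambda=-\min H_\Lambda$.

It remains to check (\ref{eq:integral}) for $r>0$. For each $s>0$, the law of $\Gamma_{r,s}$ is absolutely continuous with respect to that of $\Gamma$, as shown in Lemma~6.1. By Fubini's theorem, almost surely the maximizer in (\ref{eq:Phi0}) has unique edge variables for a.e.~$s$. At such $s$ the derivative of $\Phi_\Gamma$ along the path is the integrand in~(\ref{eq:integral}). Since $\Phi_\Gamma$ is Lipschitz, (\ref{eq:integral}) holds. The rest of the proof of Theorem~6.3 is unchanged.~$\diamond$

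\medskip

{\it Remark.\/} One can also compare two ground states through the bare difference $H_\Lambda(\sigma)-H_\Lambda(\sigma')$, which is not the same as $F_\Lambda$. Lemma~6.1 with $t_e\equiv1$ shows that it has conditional mean zero given $J$, and variance at most $4\bar v\vert E(\Lambda)\vert$. We do not claim a surface bound for it.

\section{Free energy difference fluctuations between arbitrary Gibbs states}
\label{sec:arbitrary}

A pure state chosen from a nontrivial mixture need not satisfy Property~2 of Definition~3.1, because its weight changes with the couplings. One can still follow such a state as the couplings in $\Lambda_L$ vary, and ask how its free energy responds. This can be done for all Gibbs states at once.

Fix any $J$ and any two Gibbs states $\Gamma$, $\Gamma'$ for it, and write $E=E(\Lambda_L)$. For $y\in\R^E$, let $F_L(y)$ be the free energy difference (\ref{eq:F}) between $\cL_{y-J_E}\Gamma$ and $\cL_{y-J_E}\Gamma'$, computed with couplings $y$ in $\Lambda_L$.

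\medskip

{\bf Theorem 8.1.} Let $\beta<\infty$, and let $y$ have independent standard Gaussian entries. There is a constant $C$, depending only on $d$ and $\beta$, such that for all $L\ge2$ and all $J$, $\Gamma$, $\Gamma'$,
\begin{equation}
\Var\,F_L(y)\le C\,L^{d-1/(d+1)}\, .
\end{equation}

The proof adapts the principle that a convex function of Gaussian variables with large variance also has large upper deviations; see Valettas~\cite{Valettas19}.

\medskip

{\bf Proof.} By (\ref{eq:cocycle}), $F_L(y)=\Phi_{\Gamma'^E}(y)-\Phi_{\Gamma^E}(y)$. Cut $\Lambda_{L-1}$ into boxes of side at most $\ell$ by removing a set $S$ of at most $d\vert\Lambda_L\vert/\ell$ edges. Let $\psi(y)=f_{\Lambda_{L-1}}(y-y_S)$, which is the sum of $f_B(y)$ over the boxes $B$. Set
\[
g=\Phi_{\Gamma^E}-\psi\, ,\qquad V=\Var\,g(y)\, .
\]
Since $\psi$ does not depend on the state, it is enough to bound $V$ uniformly in $\Gamma$.

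Write $g=h+R$, where $h=f_{\Lambda_{L-1}}-\psi$. By Lemma~4.2(b), $h(y)$ is $\vert S\vert$-subgaussian. Under $\Gamma^E$ the spins in $\Lambda_{L-1}$ are independent and uniform. Hence $R$ vanishes when $y$ vanishes on the layer $E\setminus E(\Lambda_{L-1})$. In general $\vert R(y)\vert$ is then at most the sum of $\vert y_e\vert$ over this layer, which has $N=O(L^{d-1})$ edges.

Realize $y$ as the time-one value of a standard Brownian motion in $\R^E$, with filtration $({\cal G}_s)$. Let $\xi_s=\E[\nabla g(y)\vert{\cal G}_s]$ and $U=\int_0^1\xi_s\,ds$. The Clark-Ocone formula gives $V=\E\int_0^1\vert\xi_s\vert^2ds$. Consequently
\begin{equation}
\E[U\cdot\nabla g(y)]=V\, ,\qquad\E\vert U\vert^2\le V\, ,\qquad\vert U_e\vert\le2\, .
\end{equation}
We estimate the effect of shifting $y$ by $\lambda U$ in two ways, with $\lambda=(1+\beta d\ell^d)^{-1}$.

First, $\Phi_{\Gamma^E}$ is convex. The Hessian of $\psi$ is block diagonal, and each block is $\beta$ times the covariance matrix of at most $d\ell^d$ signs. Its norm is thus at most $\beta d\ell^d$. Therefore
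\begin{equation}
\label{eq:gain}
\E\,g(y+\lambda U)-\E\,g(y)\ge\lambda V-\tfrac12\beta d\ell^d\lambda^2V\ge\tfrac12\lambda V\, .
\end{equation}

Second, the drift $\lambda\xi_s$ is bounded and adapted. By Girsanov's theorem, the law of $y+\lambda U$ has relative entropy at most $\lambda^2V/2$ with respect to that of $y$ (see~\cite{Lehec13}). For every $\tau>0$, the entropy inequality and the subgaussian bound on $h$ give
\[
\E\,h(y+\lambda U)-\E\,h(y)\le\frac{\lambda^2V}{2\tau}+\frac{\tau\vert S\vert}2\, .
\]
Take $\tau=2\lambda$. We also have $\E\vert R(y+\lambda U)\vert+\E\vert R(y)\vert\le4N$. Hence
\begin{equation}
\label{eq:cost}
\E\,g(y+\lambda U)-\E\,g(y)\le\tfrac14\lambda V+\lambda\vert S\vert+4N\, .
\end{equation}

Comparing (\ref{eq:gain}) and (\ref{eq:cost}) yields
\[
V\le4\vert S\vert+16N/\lambda=O\bigl(L^d/\ell+L^{d-1}\ell^d\bigr)\, .
\]
The choice $\ell=\lceil L^{1/(d+1)}\rceil$ gives the theorem.~$\diamond$

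\section{Restricted metastates and the volume lower bound}
\label{sec:restricted}

Theorem~9.2 and Sect.~X of~\cite{NS24} assert that $\Var\,F_{\Lambda_L}\ge c\vert\Lambda_L\vert$ for incongruent states. For the mixed states considered there, and for the pure states of the chaotic pairs picture, Theorem~6.3 and Corollary~6.4 bound the same variance by $16\bar v\vert\partial\Lambda_L\vert$. Both statements can be true only if such incongruent states do not exist. We do not draw that conclusion, because the derivation of the lower bound has a gap.

The lower bound rests on Theorem~8.2 of~\cite{NS24}. That theorem applies Theorem~4.2 of~\cite{ANSW14} to two restricted metastates, which depend on a random reference state $\omega$ as well as on $J$. The proof in~\cite{ANSW14} starts from
\begin{equation}
\label{eq:start}
\Var\,F_\Lambda\ge\Var\,\E\bigl[F_\Lambda\,\big\vert\,J_{E(\Lambda)}\bigr]\, ,
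\end{equation}
and needs the averaged edge correlations of the two states to differ given $J$ alone. Restricted metastates provide a difference given $(J,\omega)$, and this difference can vanish when $\omega$ is averaged out.

By Theorem~6.3 and Corollary~6.4, the right side of (\ref{eq:start}) is in fact zero, both for states drawn from metastates and for pure states drawn in any translation-invariant way. In the simplest case this is elementary and holds for every $\nu$. Suppose one restricted metastate is concentrated on the reference state, itself drawn from $\kappa_J$, and the other equals $\kappa_J$. Then $\Gamma$ and $\Gamma'$ are exchangeable given $J$, while $F_\Lambda$ is antisymmetric, so its conditional mean vanishes. Whenever the conditional mean vanishes, the moment generating function in Sect.~XII of~\cite{NS24} is identically one, and cannot be bounded below by $e^{ct^2}$.

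Holding $\omega$ fixed does not restore the argument. A Gibbs state determines its couplings, so one can only fix $\omega^{E(\Lambda)}$. This depends on $\Lambda$, and the translation invariance that makes all blocks contribute equally in~\cite{ANSW14} is lost. For Gaussian couplings, Theorem~8.1 shows that fixing the states in this way and resampling the couplings never produces a variance of volume order.

The two-dimensional conclusions of~\cite{NS24} depend on this step, and the variance bound of~\cite{NS25} is obtained from the same construction. Our results neither prove nor disprove the absence of incongruent states in two dimensions. They do not conflict with the theorems of~\cite{ANSW14}.

\section{Summary and Discussion}
\label{sec:discussion}

For admissible couplings, the free energy difference in $\Lambda_L$ between two states drawn from metastates is of order at most $L^{(d-1)/2}$, in all dimensions and at all temperatures. In the chaotic pairs picture at positive temperature, two independently drawn pure states satisfy
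\begin{equation}
1\ll\Var\,F_{\Lambda_L}\le32\,d\,\bar v\,(2L+1)^{d-1}\, .
\end{equation}
We have also shown that the EA model has exactly one covariant state. It may contain many pure states, but every translation-invariant rule for choosing one of them gives the same distribution.

Newman and Stein~\cite{NS24} pointed to a possible mismatch between finite-volume stiffness, which obeys a surface bound, and a thermodynamic stiffness growing as $L^{d/2}$. If the thermodynamic stiffness exponent $\theta$ is defined by $\Var\,F_{\Lambda_L}\approx L^{2\theta}$ for states drawn from metastates, then Theorems~6.3 and~7.1 give $\theta\le(d-1)/2$. This is the same bound as in finite volume.

Three questions remain open. The first concerns pure states chosen by their weights from a nontrivial mixture. For these we have shown that the conditional mean given $J$ vanishes, and that resampling Gaussian couplings gives a variance below volume order. We have not bounded their total variance, which includes the randomness of the choice. The second is whether admissibility can be dropped; our method does not cover, for example, bimodal coupling densities. The third is the true rate of divergence in Theorem~6.5. A proof that incongruence forces growth faster than $L^{d-1}$ would, together with Theorem~6.3, rule out the chaotic pairs picture in dimension $d$.

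\end{document}
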